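\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cz}{\mu_{\rm CZ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Weakly convex contact forms on overtwisted three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact form on a closed three-manifold $M$, with first Chern class vanishing on $\pi_2(M)$, is weakly convex if its contractible Reeb orbits have Conley--Zehnder index at least $2$. If $2$ is replaced by $3$, the contact structure must be tight and $\pi_2(M)$ must vanish. We prove that, in contrast, every closed oriented three-manifold carries a nondegenerate weakly convex contact form. If $\pi_1(M)$ is infinite, then every overtwisted contact structure whose Chern class vanishes on $\pi_2(M)$ is defined by such a form. If $\pi_1(M)$ is finite, the same holds when the invariant $d_3$ is sufficiently large.
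\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Lower bounds on the Conley--Zehnder index are the usual way of controlling holomorphic planes in the symplectization of a contact three-manifold $(M,\xi)$. Assume that $c_1(\xi)|_{\pi_2(M)}=0$, so that contractible Reeb orbits have a well-defined index. A contact form for $\xi$ is \emph{dynamically convex} if all these indices are at least $3$, and \emph{weakly convex} if they are at least $2$. Forms without contractible orbits are counted in both classes, whatever their Chern class.

Dynamical convexity yields global surfaces of section on the three-sphere \cite{HWZ98}, and it is the setting in which Hutchings and Nelson \cite{HN} define cylindrical contact homology. It also restricts the underlying contact manifold.

\begin{theorem}[Hofer--Wysocki--Zehnder \cite{HWZ99}]\label{thm:HWZ}
If a closed connected contact three-manifold $(M,\xi)$ admits a nondegenerate dynamically convex contact form, then $\xi$ is tight and $\pi_2(M)=0$.
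\end{theorem}

Orbits of index $2$ appear in mechanics as soon as the energy passes a saddle-center, and the theory has been extended to weakly convex forms for this reason. Transverse foliations are constructed in \cite{PHKS} and, for the restricted three-body problem, in \cite{LS}. De Oliveira and Salom\~ao \cite{OS} treat cylindrical contact homology for nondegenerate weakly convex forms. They assume that the contractible orbits of index $2$ and $3$ are embedded, and that the planes asymptotic to index-$2$ orbits satisfy a parity condition.

The examples in these works live on a few tight manifolds, such as $S^3$, $S^1\times S^2$ and $\R P^3\#\R P^3$. The purpose of this paper is to find out how large the class of weakly convex contact manifolds is, and whether some version of Theorem \ref{thm:HWZ} holds for it. Our main result gives a complete answer for overtwisted contact structures on manifolds with infinite fundamental group. Throughout, $M$ is connected and oriented, and contact structures are positive and co-oriented.

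\begin{theorem}\label{main1}
Let $(M,\xi)$ be a closed overtwisted contact three-manifold such that $\pi_1(M)$ is infinite and $c_1(\xi)|_{\pi_2(M)}=0$. Then $\xi$ is the kernel of a nondegenerate contact form with the following properties:
\begin{itemize}
\item[(i)] every contractible Reeb orbit has index at least $2$;
\item[(ii)] every contractible Reeb orbit of index $2$ or $3$ is embedded.
\end{itemize}
\end{theorem}

Every overtwisted contact form has a contractible Reeb orbit \cite{Hofer}, so the assumption on $c_1(\xi)$ is necessary for weak convexity. By Theorem \ref{thm:HWZ}, the bound in (i) is optimal.

For finite fundamental groups we obtain, in each ${\rm spin}^c$ structure, all overtwisted contact structures in a half-line. Let $d_3$ denote Gompf's invariant \cite{Gompf}, normalized as in \cite{DGS} so that it equals $-1/2$ on the tight three-sphere.

\begin{theorem}\label{main2}
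Let $M$ be a closed three-manifold with finite fundamental group. There exists a constant $c(M)$ such that every overtwisted contact structure $\xi$ on $M$ with $d_3(\xi)\geq c(M)$ is the kernel of a nondegenerate contact form satisfying {\rm (i)} and {\rm (ii)}.
\end{theorem}

Since $M$ is parallelizable, it has plane fields with $c_1=0$ and arbitrarily large $d_3$. They are homotopic to overtwisted contact structures, and we conclude the following.

\begin{cor}\label{main3}
Every closed oriented three-manifold admits a nondegenerate weakly convex contact form whose contractible Reeb orbits of index $2$ and $3$ are embedded.
\end{cor}

This includes manifolds with no tight contact structure, such as the Poincar\'e sphere with reversed orientation \cite{EH}. Our forms satisfy every hypothesis of \cite[Theorem 1.2]{OS} other than the parity condition. One should not expect that condition to hold for them, since overtwisted manifolds have vanishing contact homology \cite{Yau}. Thus any restriction which that theorem places on $M$ comes from the parity condition.

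Two cases remain open. We prove nothing about tight contact structures. We also do not know whether the bound on $d_3$ in Theorem \ref{main2} can be removed, even on $S^3$.

The main difficulty is that weak convexity concerns orbits of all periods. On a general manifold the flow has chaotic invariant sets, whose orbits cannot be listed. We therefore leave the flow on most of $M$ untouched and change the trivializations in which the indices are computed. The basic operation replaces a neighborhood of a Reeb orbit with a Seifert fibered region containing $n$ Lutz tubes. Applied to the binding of an open book, with a very negative cabling slope, it raises the index of each orbit outside the neighborhood by $4n-4$ for every turn around the binding. Inside the neighborhood, the only orbits of low index are meridians of the Lutz tubes, and they perturb to orbits of index at least $2$. The same operation along a two-strand braid, around an orbit of infinite order, changes $d_3$ by an arbitrary integer. This settles the case $b_1(M)=0$.

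When $c_1(\xi)$ is not torsion, the contribution of a capping disk to the index may grow faster than the period, and a gain which is linear in the period is not enough. For $b_1(M)>0$ we use a different construction, in which every contractible orbit is confined to one of finitely many explicit solid tori.

The ingredients have a long history. Circle-invariant contact forms go back to Lutz \cite{Lutz}, and contact forms on mapping tori to Thurston and Winkelnkemper \cite{TW}. The meridional orbits of Lutz tubes play a central role in Wendl's finite energy foliations \cite{Wendl}. Negative cables of bindings, and their relation to Lutz twists and the Hopf invariant, are studied in \cite{Hedden,BEV}. The insertion of a saddle and a minimum in Section \ref{sec:surgery} is similar to a step in \cite{Yau}. Geiges, Hedicke and Sa\u{g}lam \cite{GHS1,GHS2} use pieces of the same kind, together with Eliashberg's classification, to construct integrable Reeb flows on overtwisted graph manifolds. The closest result on indices known to us is Lazarev's theorem \cite{Lazarev} that flexibly fillable contact manifolds of dimension at least five are asymptotically dynamically convex. That theorem bounds the indices below an action threshold, for a sequence of forms.

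The paper is organized as follows. Section \ref{sec:basics} fixes notation and explains how rotation numbers are computed. Section \ref{sec:stability} gives a condition on a degenerate contact form which implies (i) and (ii) for nearby nondegenerate forms. The cabling operation is constructed in Section \ref{sec:cabling}, and the surgery needed for $b_1(M)>0$ in Section \ref{sec:surgery}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:proofs}.

\section{Basics}\label{sec:basics}

\subsection{Reeb flows and the Conley--Zehnder index}
We write $S^1=\R/\Z$ and measure angles in full turns. Let $\lambda$ be a contact form with Reeb vector field $R$ and contact structure $\xi$, oriented by $d\lambda$. Closed orbits may be multiply covered. They are embedded exactly when they are simple. Whenever we speak of the index or the rotation number of a contractible orbit, we assume that $c_1(\xi)|_{\pi_2(M)}=0$.

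Let $\gamma$ be a contractible closed orbit. In a trivialization of $\xi$ over a capping disk, the linearized flow acts on rays. Over one period it determines an increasing homeomorphism $\Phi_\gamma:\R\to\R$ which commutes with integer translations. The \emph{rotation number} $\theta(\gamma)$ is the translation number of $\Phi_\gamma$. It varies continuously under $C^\infty$-convergence of contact forms and closed orbits. If $\gamma$ is nondegenerate, then $\cz(\gamma)=\lfloor\theta(\gamma)\rfloor+\lceil\theta(\gamma)\rceil$, and hence
\begin{equation}\label{eq:cz}
\cz(\gamma)\geq2\iff\theta(\gamma)\geq1,\qquad \cz(\gamma)\leq3\iff\theta(\gamma)<2.
\end{equation}

We call $\gamma$ \emph{twisting} if it is simple and contractible and $\Phi_\gamma(u)>u+1$ for some $u\in\R$. For example, a simple contractible hyperbolic orbit with $\theta=1$ is twisting.

\subsection{Angular forms}
Let $S\xi\to M$ be the oriented circle bundle of rays in $\xi$, and let $\widehat R$ be the vector field on $S\xi$ which generates the linearized flow. Let $N\subset M$ be a compact three-dimensional submanifold, possibly with corners.

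\begin{definition}
An angular form over $N$ is a closed $1$-form $\Theta$ on $S\xi|_N$ with integral $1$ on each fiber. It is admissible if it has integral zero on every loop in $S\xi|_N$ which extends to a section over a capping disk in $M$.
\end{definition}

If $c_1(\xi)$ is torsion, then angular forms over $M$ exist by the Gysin sequence, and they are admissible by Stokes' theorem.

\begin{lemma}\label{lem:admissible}
Assume that $c_1(\xi)|_{\pi_2(M)}=0$, and let $W\subset M$ be a solid torus. Then there exists an admissible angular form over $W$. If the core of $W$ has infinite order in $\pi_1(M)$, then every angular form over $W$ is admissible.
\end{lemma}

\begin{proof}
Since $\xi|_W$ is trivial, angular forms exist, and we may add to them any multiple of a closed form generating $H^1(W;\R)$. If the core has infinite order, a loop in $W$ which is contractible in $M$ has a capping disk in $W$, and Stokes' theorem applies. If the core has finite order $d$, every such loop is homotopic in $W$ to a multiple of the $d$-fold core. We then choose the added form so that the condition holds for the $d$-fold core.
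\end{proof}

Let $u$ be a ray at a point $p$ whose orbit stays in $N$ during $[0,T]$, and let $\Delta(u,T)$ be the integral of $\Theta$ along the corresponding orbit segment of $\widehat R$. By Stokes' theorem, replacing $u$ with another ray at $p$ changes $\Delta(u,T)$ by a bounded amount. If the whole orbit of $p$ lies in $N$, we define its \emph{mean rotation} as
$$
\liminf_{T\to+\infty}\frac{\Delta(u,T)}{T}.
$$
It depends only on the cohomology class of $\Theta$.

If $\Theta$ is admissible and $\gamma\subset N$ is a contractible orbit of period $T$, then
\begin{equation}\label{eq:Delta}
|\Delta(u,T)-\theta(\gamma)|\leq C,
\end{equation}
where $C$ depends only on $\Theta$, and not on the contact form defining $\xi$. Indeed, after closing the lifted segment with an arc of a fiber, the integral of $\Theta$ is the winding number in a capping trivialization, and this differs from $\theta(\gamma)$ by at most $2$. Applying \eqref{eq:Delta} to the iterates of $\gamma$, we see that $\theta(\gamma)$ equals the period times the mean rotation.

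We shall use the following observation. Suppose that, on a connected invariant region, the Reeb flow is a one-parameter subgroup of a circle or torus action preserving $\lambda$. Then the mean rotation is constant on that region. Indeed, the action lifts to $S\xi$, and after averaging $\Theta$ the function $\Theta(\widehat R)$ is constant by Cartan's formula.

\subsection{Lutz forms}
On $S^1\times D^2$ we use coordinates $(s,r,\varphi)$, where $s,\varphi\in S^1$. We identify $H_1(\{r={\rm const}\};\R)$ with $\R^2$, so that the longitude is $\ell=(1,0)$ and the meridian is $m=(0,1)$. We denote by $|\cdot|$ the maximum norm on $\R^2$. A \emph{Lutz form} is a contact form
$$
\lambda=f(r)\,ds+g(r)\,d\varphi,\qquad fg'-gf'>0.
$$
Its Reeb vector field is
$$
R=\frac{g'\partial_s-f'\partial_\varphi}{fg'-gf'}.
$$
Any positive multiple of $(g',-f')$ is called the \emph{Reeb direction} at $r$. A solid torus is \emph{standard}, with rotation $\omega\in\R$, if $(f,g)=(a-\omega r^2,r^2)$ on it for some $a>0$. In this case $R=(\partial_s+\omega\partial_\varphi)/a$.

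The vector field $\partial_r$ is a section of $\xi$. Integrating an angular form along this section defines a linear map
$$
\rho:\R^2\to\R,
$$
which does not depend on $r$.

Suppose that $\lambda$ is a contact form on a solid torus $W$ which is a Lutz form near $\partial W$. Let $e(W)$ be the Euler number of $\xi$ on a meridian disk, relative to $\partial_r$. By Stokes' theorem, every angular form over $W$ satisfies $\rho(m)=e(W)$ on $\partial W$, while $\rho(\ell)$ can be prescribed freely. Two angular forms near $\partial W$ with the same $\rho$ differ by an exact form. Hence an angular form defined outside $W$ extends over $W$ if and only if $\rho(m)=e(W)$.

\begin{lemma}\label{lem:lutz}
For a Lutz form, the following assertions hold.
\begin{itemize}
\item[(i)] The orbits on the torus at $r$ have mean rotation $\rho(R(r))$. Thus, for a closed orbit in the class $w\in\Z^2$, the period times the mean rotation is $\rho(w)$.
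\item[(ii)] If the Lutz form is defined on a whole solid torus $W$ and is standard near the core, then $e(W)=1$.
\item[(iii)] In the situation of {\rm (ii)}, assume that the Reeb direction passes through $m$ at $r_0$, turning counterclockwise with nonzero speed as $r$ increases. Then the simple closed orbits at $r_0$ are twisting.
\end{itemize}
\end{lemma}

\begin{proof}
The linearized flow at time $T$ maps $\partial_r$ to $\partial_r+TR'(r)$, which stays in the half-plane $\{dr>0\}\subset\xi$. This proves (i). The section $r\partial_r$ of $\xi$ has a single zero of index $1$ on a meridian disk, which proves (ii). Writing $R=(R_s,R_\varphi)$, we compute
$$
d\lambda(\partial_r,R')=(fg'-gf')(R_sR_\varphi'-R_\varphi R_s').
$$
In (iii) this is positive at $r_0$. Hence the linearized flow turns $\partial_r$ strictly forward relative to the section $\partial_r$, which itself winds once along $m$ by (ii).
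\end{proof}

\begin{lemma}\label{lem:bend}
Let $\lambda$ be a Lutz form defined near $r_1>0$, with Reeb direction $v$ at $r_1$. Let $t\in\R^2$ satisfy $\lambda(t)>0$ at $r_1$. Then $\lambda|_{\{r\geq r_1\}}$ extends to a Lutz form on $\{r\geq r_2\}$, for some $0<r_2<r_1$, with the following properties.
\begin{itemize}
\item[(i)] On $[r_2,r_1]$, the curve $(f,g)$ is as close as we wish to its value at $r_1$. Near $r_2$, the Reeb direction is $t$.
\item[(ii)] The Reeb directions on $[r_2,r_1]$ lie in any prescribed open convex cone containing $v$ and $t$. If the Reeb direction of $\lambda$ is constant near $r_1$, they lie in the closed cone spanned by $v$ and $t$.
\item[(iii)] If $g(r_1)>0$ and $t=(1,\omega)$, the extension can be completed by a standard solid torus with rotation $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $(g',-f')$ to a smooth path $w(r)$ of nonzero vectors in the required cone, close in direction to the cone spanned by $v$ and $t$, and equal to $t$ near $r_2$. Integrate to obtain $(f,g)$. If $r_1-r_2$ is small, then $(f,g)$ is almost constant, and the contact condition $\lambda(w)>0$ holds. For (iii), follow the line $f+\omega g={\rm const}>0$ until $g=0$, and reparametrize $r$.
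\end{proof}

We refer to this operation as \emph{bending} $\lambda$ to the direction $t$.

\subsection{Mapping tori}\label{sec:TW}
Let $S$ be a compact connected oriented surface with non-empty boundary. A $1$-form $\beta$ defined near $\partial S$, with $d\beta>0$ and $\int_{\partial S}\beta>0$, extends from a smaller collar to all of $S$ with $d\beta>0$. To see this, extend $d\beta$ to an area form of total area $\int_{\partial S}\beta$ and use relative de Rham cohomology; compare \cite[Lemma 3.3]{GHS1}.

Consider a bundle over $S^1$ with fiber $S$, trivialized near the boundary, and finitely many disjoint sections $K_j$ in its interior. It is the mapping torus of a diffeomorphism $h$ which is the identity near $\partial S$ and near points $p_j$, with $K_j=\{p_j\}\times S^1$. Let $\beta$ satisfy $d\beta>0$, and $\beta=r^2d\varphi$ near each $p_j$. Let $z$ be the coordinate on the base, and let $\beta_z$ be a convex interpolation between $\beta$ and $h^*\beta$ which equals $\beta$ for $z$ near $0$. Following \cite{TW}, for large $L$ the form
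\begin{equation}\label{eq:TW}
\lambda=L\,dz+\beta_z
\end{equation}
is a contact form. Since $d\lambda$ is positive on the fibers, we have $dz(R)>0$. Near the boundary and near $\{z=0\}$ we have $\lambda=L\,dz+\beta$.

Each $K_j$ is the core of a standard solid torus with rotation $0$. After bending close to $K_j$, we may and do assume that it is the core of a standard solid torus with \emph{irrational} rotation. The inequality $dz(R)>0$ is preserved.

\subsection{Homotopy classes of plane fields}
We recall some facts from \cite[Sections 4.2 and 4.3]{Geiges}. Homotopy classes of co-oriented plane fields correspond to homotopy classes of nowhere vanishing vector fields, and a contact structure corresponds to any of its Reeb vector fields. Two plane fields have a primary obstruction $d^2\in H^2(M;\Z)$, which is additive. It vanishes if and only if they differ, up to homotopy, by a modification in a ball, that is, by the action of $\pi_3(S^2)\simeq\Z$.

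Suppose that two contact forms agree outside a solid torus $W$ with core $K$, and are equal to the same Lutz form near $\partial W$. If $e$ and $e'$ are their Euler numbers on $W$, then
\begin{equation}\label{eq:d2}
d^2=\tfrac12(e'-e)\,{\rm PD}[K],
\end{equation}
up to a universal sign. Indeed, in $H^2(W,\partial W)\simeq\Z$, twice the primary obstruction is the difference of the relative Euler classes.

\begin{theorem}[Eliashberg \cite{Eliashberg}]\label{thm:El}
Two overtwisted contact structures on a closed three-manifold are isotopic if they are homotopic as co-oriented plane fields.
\end{theorem}

\section{Stability of index bounds}\label{sec:stability}

The forms we construct are very degenerate. In this section we isolate a property which controls all closed orbits of all nearby forms.

\begin{definition}\label{def:positive}
Let $\lambda$ be a contact form on $M$ with $c_1(\xi)|_{\pi_2(M)}=0$. A compact three-dimensional submanifold $N\subset M$, not necessarily invariant, is positive if the following conditions hold.
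\begin{itemize}
\item[(P1)] For some admissible angular form over $N$, every orbit contained in $N$ has positive mean rotation.
\item[(P2)] Every contractible closed orbit $\gamma\subset N$ either satisfies $\theta(\gamma)>2$ or is an iterate of a twisting orbit.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:stable}
Let $N$ be positive for $\lambda$. If $\chi:M\to(0,+\infty)$ is sufficiently $C^\infty$-close to $1$, then every contractible closed orbit $\gamma\subset N$ of $\chi\lambda$ with $\theta(\gamma)<2$ is simple and satisfies $\theta(\gamma)\geq1$.
\end{prop}

\begin{proof}
Let $\chi_j\to1$, and let $\gamma_j\subset N$ be contractible orbits of $\chi_j\lambda$, with periods $T_j$ and $\theta(\gamma_j)<2$. It suffices to prove the conclusion along a subsequence. Let $\Theta$ be as in (P1).

Assume first that $T_j\to+\infty$ along a subsequence. Lift $\gamma_j$ to an orbit segment of length $T_j$ in $S\xi$, and consider the normalized time measure on this segment. A subsequence of these measures converges to a probability measure $\nu$ on $S\xi|_N$ which is invariant under the flow of $\widehat R$. By \eqref{eq:Delta},
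$$
\int\Theta(\widehat R)\,d\nu\leq\lim_{j\to\infty}\frac{2+C}{T_j}=0.
$$
The support of $\nu$ is invariant, so it projects to a union of orbits contained in $N$. By Birkhoff's ergodic theorem, one of these orbits has non-positive mean rotation. This contradicts (P1).

Hence the periods are bounded, and a subsequence of $\gamma_j$ converges to a contractible closed orbit $\gamma\subset N$ of $\lambda$ with $\theta(\gamma)\leq2$. By (P2), $\gamma$ is the $k$-th iterate of a twisting orbit $\gamma_0$. If $\Phi_{\gamma_0}(u)>u+1$, then $\Phi_\gamma(u)>u+k$ by monotonicity. This strict inequality persists for $\Phi_{\gamma_j}$ with $j$ large, and it gives $\theta(\gamma_j)\geq k$. Since $\theta(\gamma_j)<2$, we obtain $k=1$. So $\gamma$ is embedded, and the same is true of $\gamma_j$ for large $j$.
\end{proof}

Different regions will be positive for different angular forms. To keep them apart, we perturb without destroying the tori which separate them.

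\begin{lemma}\label{lem:generic}
Let $\mathcal T\subset M$ be a finite union of invariant tori of $\lambda$ which contain no closed orbit. There exist functions $\chi$, arbitrarily $C^\infty$-close to $1$, such that $\chi\lambda$ is nondegenerate and its Reeb flow preserves $\mathcal T$.
\end{lemma}

\begin{proof}
Consider the Baire space of positive functions satisfying $\chi=1$ and $d\chi=0$ along $\mathcal T$. For such $\chi$, the Reeb vector fields of $\chi\lambda$ and $\lambda$ agree on $\mathcal T$. For each $k$, the union of the closed orbits of $\chi\lambda$ of period at most $k+1$ is therefore a compact set disjoint from $\mathcal T$. The usual perturbation which makes all orbits of period at most $k$ nondegenerate, see for instance \cite{HWZ98}, can be supported in any neighborhood of this set. So nondegeneracy up to period $k$ is open and dense in our space, and Baire's theorem concludes the proof.
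\end{proof}

\section{Cabling of Reeb orbits}\label{sec:cabling}

\subsection{Caps}
We begin with a Lutz tube whose core runs against the flow on its boundary.

\begin{lemma}\label{lem:cap}
Let $\lambda=-A\,ds+G(r)\,d\varphi$ be defined near $r_1>0$, where $A>0$ and $G'<0$. Let $\sigma>0$. Then $\lambda$ extends over $\{r\leq r_1\}$ as a Lutz form, standard near the core, with the following properties.
\begin{itemize}
\item[(i)] As $r$ increases, the Reeb direction turns monotonically counterclockwise from $(1,\sigma+3)$ to $(-1,0)$, passing once through $m$. The simple orbits in the class $m$ are twisting.
\item[(ii)] For an angular form with $\rho(-\ell)=\sigma$, every orbit has positive mean rotation. A closed orbit which is not an iterate of a meridian has nonzero degree in $s$, and its period times its mean rotation is at least $\min\{\sigma,3\}$.
\item[(iii)] If $G(r_1)<0$, the extension is overtwisted.
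\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega=\sigma+3$. The curve $(f,g)$ starts at $(a,0)$, follows the line $f+\omega g=a$ upward until it meets the line $f=-A$, and then follows this line downward to $(-A,G(r_1))$. We take $a>0$ so large that the corner lies above the last point. We round the corner convexly, with nonzero curvature at the highest point. The origin lies in the open half-planes $f+\omega g<a$ and $f>-A$, so the contact condition holds. Assertion (i) now follows from Lemma \ref{lem:lutz}.

We have $\rho(x,y)=-\sigma x+y$. If $x\leq0$ and $y\geq0$, this is $\sigma|x|+y$. If $x>0$ and $y\geq\omega x$, it is at least $3x$. This proves (ii) for the orbits on the tori. The core has the same mean rotation as the nearby orbits, namely $3/a$, and its period is $a$.

If $G(r_1)<0$, then the curve passes through $(-A,0)$, and the corresponding meridian bounds an overtwisted disk.
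\end{proof}

We call this solid torus a \emph{cap} with parameter $\sigma$.

\subsection{The cabled contact form}
Let $(W,\lambda)$ be a standard solid torus with Reeb direction $v=(1,\omega)$. We consider triples $(\varepsilon,\kappa,n)$ of one of the following kinds:
\begin{itemize}
\item $\varepsilon=1$, $n\geq1$ and $\kappa\in\Z$;
\item $\varepsilon=1$, $n=2$ and $\kappa\in\frac12\Z$;
\item $\varepsilon=-1$, $n\geq2$ and $\kappa$ is a sufficiently large positive integer, depending on $(W,\lambda)$.
\end{itemize}
Put $t=(\varepsilon,\kappa)$. We also fix a linear map $\rho:\R^2\to\R$ such that
\begin{equation}\label{eq:rho}
\rho(m)=\varepsilon(1-2n),\qquad \rho(v)>0,\qquad\rho(t)>0.
\end{equation}
Such a map always exists. If $\varepsilon=1$, take $\rho(\ell)$ large. If $\varepsilon=-1$, then $\rho(v)+\rho(t)=(\omega+\kappa)(2n-1)>0$, and we choose $\rho(\ell)$ so that $\rho(v)=\rho(t)$.

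\begin{prop}\label{prop:cable}
There exist a contact form $\lambda'$ on $W$, equal to $\lambda$ near $\partial W$, and an angular form $\Theta$ for $\lambda'$ over $W$ inducing $\rho$ on $\partial W$, with the following properties.
\begin{itemize}
\item[(i)] For $\lambda'$ we have $e(W)=\varepsilon(1-2n)$. If $\varepsilon=1$, then $\lambda'$ is overtwisted.
\item[(ii)] Suppose that $(W,\lambda')$ is part of a closed contact manifold $(M,\xi)$ with $c_1(\xi)|_{\pi_2(M)}=0$. Then $W$ is positive, with respect to $\Theta$, in each of the following cases:
\begin{itemize}
\item[(a)] the core of $W$ has infinite order in $\pi_1(M)$;
\item[(b)] $\Theta$ is admissible, $\rho(v)\geq3|v|$ and $\rho(t)\geq3|t|$.
\end{itemize}
\end{itemize}
\end{prop}

We call $\lambda'$ an \emph{$(\varepsilon,\kappa,n)$-cable} of $\lambda$.

\begin{proof}
The form $\lambda'$ is built from the outside inward. It consists of a layer, a Seifert fibered region, and caps.

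\smallskip
\noindent{\bf Step 1. The layer.} Choose an interior radius $r_1$ at which
$$
\lambda(t)=\varepsilon(a-\omega r_1^2)+\kappa r_1^2>0.
$$
For $\varepsilon=1$ we take $r_1$ small. For $\varepsilon=-1$ we fix $r_1$ and use that $\kappa$ is large. Bend $\lambda$ at $r_1$ to the direction $t$. We obtain a Lutz form on $\{r\geq r_2\}$ with $g>0$, whose Reeb directions lie in the cone $\mathcal C$ spanned by $v$ and $t$. Near $r_2$ the function $\varepsilon f+\kappa g$ is a positive constant $A$, and $\varepsilon g'>0$.

\smallskip
\noindent{\bf Step 2. The Seifert region.} Let $P\subset\C$ be the disk of radius $r_2$ with $n$ small round disks removed. If $\kappa\notin\Z$, we choose the two disks so that they are exchanged by $\zeta\mapsto-\zeta$. Give $P$ the standard orientation multiplied by $\varepsilon$. Let $Y\subset W$ be the image of the covering map
$$
\R\times P\ni(\tau,\zeta)\longmapsto(\varepsilon\tau,\,e^{2\pi i\kappa\tau}\zeta)\in S^1\times\C.
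$$
This map preserves orientation and sends $\partial_\tau$ to $\varepsilon\partial_s+\kappa\partial_\varphi$. Its deck group is generated by $(\tau,\zeta)\mapsto(\tau+1,\pm\zeta)$, with the minus sign exactly when $\kappa\notin\Z$. Near the outer boundary, the form of Step 1 pulls back to $A\,d\tau+g(|\zeta|)\,d(\arg\zeta)$.

Around the $j$-th removed disk choose polar coordinates $(r_j,\varphi_j)$, with the sign of $\varphi_j$ chosen so that $\partial_{\varphi_j}$ gives the boundary orientation of $P$. Near this boundary circle prescribe $\beta=G(r_j)\,d\varphi_j$, where $G'<0$, so that $d\beta>0$. We take the boundary value of $G$ to be $-g(r_2)/2n$ if $\varepsilon=1$, and $g(r_2)$ if $\varepsilon=-1$. Near the outer circle prescribe $\beta=g\,d(\arg\zeta)$. In both cases
$$
\int_{\partial P}\beta=\varepsilon g(r_2)+nG>0.
$$
Hence $\beta$ extends over $P$ with $d\beta>0$. If $\kappa\notin\Z$, we average $\beta$ under $\zeta\mapsto-\zeta$. The contact form $A\,d\tau+\beta$ descends to $Y$. Its Reeb vector field is $\partial_\tau/A$, which generates a circle action.

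\smallskip
\noindent{\bf Step 3. The caps.} Put $d=1$ if $\kappa\in\Z$, and $d=2$ otherwise. The rest of $W$ consists of $n/d$ solid tori. On each of them $(-\tau/d,r_j,\varphi_j)$ are positively oriented coordinates. With $s_j=-\tau/d$, the form near the boundary is
$$
-dA\,ds_j+G(r_j)\,d\varphi_j.
$$
Fill each solid torus with a cap of parameter $\sigma=d\,\rho(t)$. This defines $\lambda'$. For $\varepsilon=1$ it is overtwisted by Lemma \ref{lem:cap}-(iii).

\smallskip
\noindent{\bf Step 4. The Euler number.} The surface $P=\{\tau=0\}$ is positively transverse to the flow. Projection along $R$ identifies $\xi|_P$ with $TP$ as oriented bundles, and it sends the radial sections to vector fields normal to $\partial P$. The oriented boundary of $P$ consists of $\varepsilon m$ and $n$ meridians of caps. By Stokes' theorem, the Poincar\'e--Hopf theorem and Lemma \ref{lem:lutz}-(ii),
$$
\varepsilon\,e(W)+n=\chi(P)=1-n.
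$$
This proves (i). In particular, there exists an angular form $\Theta$ over $W$ inducing the given $\rho$ on $\partial W$.

\smallskip
\noindent{\bf Step 5. Positivity.} By \eqref{eq:rho}, $\rho$ is positive on $\mathcal C\setminus0$, so the orbits in the layer have positive mean rotation. On $Y$ the mean rotation is constant, and the outer boundary shows that it equals $\rho(t)/A$. The simple orbits on the boundary of a cap have period $dA$. Thus $\Theta$ takes the value $\sigma$ on their class, and Lemma \ref{lem:cap}-(ii) applies. So every orbit in $W$ has positive mean rotation. The form $\Theta$ is admissible, by Lemma \ref{lem:admissible} in case (a) and by assumption in case (b). This proves (P1).

In case (a), a contractible closed orbit has degree zero in $s$. It is then an iterate of a twisting meridian of a cap, or it lies in the layer and $\varepsilon=-1$. In the latter case its class is a positive multiple of $m$, and its rotation number is at least $\rho(m)=2n-1\geq3$.

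In case (b), the triangle inequality gives $\rho(w)\geq3|w|$ for all $w\in\mathcal C$. So the contractible orbits in the layer have $\theta\geq3$. Closed orbits in $Y$ have period at least $A$, so the contractible ones have $\theta\geq\rho(t)\geq3$. In the caps, $\sigma\geq3$ and we apply Lemma \ref{lem:cap}. This proves (P2) in both cases.
\end{proof}

\subsection{Homotopy classes of two-strand cables}
Let $W$ be a standard solid torus in a closed contact manifold. For each $q\in\Z$, let $\xi_q$ be the contact structure obtained by inserting in $W$ any $(1,q/2,2)$-cable. By \eqref{eq:d2}, the primary obstruction between any two of these structures vanishes.

\begin{prop}\label{prop:hopf}
Up to homotopy, $\xi_{q+1}$ is obtained from $\xi_q$ by the action of a generator of $\pi_3(S^2)$ which does not depend on $q$. Hence every plane field having vanishing primary obstruction with these structures is homotopic to some $\xi_q$. If their Chern class is torsion, then $d_3(\xi_{q+1})=d_3(\xi_q)-1$.
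\end{prop}

\begin{proof}
Let $x,y$ be Cartesian coordinates on the disk factor of $W$, and let $\kappa=q/2$. Writing the direction of the Reeb vector field in the frame
$$
(\partial_s+\kappa\partial_\varphi,\ \partial_x,\ \partial_y),
$$
we obtain a map $\Psi_q:W\to S^2$. The frames for different $\kappa$ are homotopic through frames of the same form. During such a homotopy $\partial W$ is mapped into the open hemisphere where the first coordinate is positive. It therefore suffices to compare the framed links $\Psi_q^{-1}(-1,0,0)$.

In the layer and in $Y$, the first coordinate of $\Psi_q$ is positive. In a cap, $R$ is a combination of $\partial_\tau$ and $\partial_{\varphi_j}$. By Lemma \ref{lem:cap}-(i), it is a negative multiple of $\partial_\tau$ only along the core. The cores form the closed two-strand braid with $q$ half-twists. Near a strand $s\mapsto\zeta_j(s)\in\C$, the last two components of $R$ are
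$$
-ic\,\big(x+iy-\zeta_j(s)\big),
$$
where $c>0$ is constant. Thus $(-1,0,0)$ is a regular value, and the framing of its preimage is given by constant directions in the disk, independently of $q$. This is the blackboard framing of the braid.

Two framed links in $W$ in the same homology class differ, up to framed cobordism, by an element of $\pi_3(S^2)$. After embedding $W$ in $S^3$ in the standard way, this element is the difference of their total self-linking numbers. For the blackboard framing, the total self-linking number is the writhe $q$. This proves the first two assertions.

The generator changes $d_3$ by $\pm1$, and the sign can be found in one example. Let $W$ be a neighborhood of a Hopf fiber in the tight three-sphere. For $q$ odd, a Lutz twist along the transverse closed braid with $q$ half-twists has the same framed link as above. A Lutz twist along a transverse knot changes $d_3$ by minus its self-linking number \cite[Section 3]{DGS}. The self-linking number of the braid increases by $2$ when $q$ does, so the sign is negative.
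\end{proof}

\section{Surgery along curves in a fiber}\label{sec:surgery}

This section is needed only when $b_1(M)>0$. We first present $M$ as a surgery on a surface bundle, and then construct a contact form on the surgery tori.

\begin{lemma}\label{lem:presentation}
Let $M$ be a closed three-manifold with $b_1(M)>0$. There exist a bundle $z:M'\to S^1$ with closed connected oriented fiber $\Sigma$, and disjoint circles $a_1,\ldots,a_k$, $k\geq0$, in the fiber $\{z=0\}$, such that the following assertions hold.
\begin{itemize}
\item[(i)] The union of the $a_i$ does not separate $\Sigma$.
\item[(ii)] $M$ is obtained from $M'$ by surgery along the $a_i$, with the framing given by the fiber.
\item[(iii)] $H_1(M;\Z)$ is generated by finitely many disjoint sections of $M'$ which avoid the $a_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a connected oriented non-separating closed surface $\Sigma_0\subset M$. Cutting along $\Sigma_0$ gives a connected cobordism from $\Sigma_0$ to itself. It is built from $1$-handles followed by $2$-handles, and the Euler characteristic shows that there is the same number $k$ of each. Let $\Sigma$ be the level between the $1$-handles and the $2$-handles.

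Now cut $M$ along $\Sigma$ instead. The result is the union, along $\Sigma_0$, of two compression bodies. Each of them is $\Sigma_0\times[0,1]$ with $k$ orientable $1$-handles attached to $\Sigma_0\times\{1\}$. Since $\Sigma_0$ is connected, they are diffeomorphic relative to $\Sigma_0$. So the cut manifold is the double along $\Sigma_0$ of a single compression body $C$.

Viewed from the other side, $C$ is obtained from a collar of $\Sigma$ by attaching $2$-handles along circles $a_1,\ldots,a_k$, whose union does not separate $\Sigma$. In the double, each $2$-handle and its mirror image form a solid torus with meridian $a_i$. Hence the double is the result of surgery on $\Sigma\times[-\frac12,\frac12]$ along the circles $a_i\times\{0\}$, with the fiber framing. Regluing the two boundary components gives (i) and (ii).

The map $H_1(\Sigma)\to H_1(C)$ is onto. By the Mayer--Vietoris sequence, $H_1(M)$ is therefore generated by one section and by the loops in the fiber $\{z=\frac12\}$. Each such loop is homologous to the difference of two sections, since a section can be dragged along the loop while $z$ is close to $\frac12$. By general position, the resulting sections can be made disjoint.
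\end{proof}

Let $Q=[-\delta,\delta]\times[1-\delta,1+\delta]$, where $0<\delta<1$, with coordinates $(z,x)$ and orientation $dz\wedge dx$. On $Q\times S^1$ consider the contact form
\begin{equation}\label{eq:box}
L\,dz+x\,dy,\qquad y\in S^1,
\end{equation}
whose Reeb vector field is $\partial_z/L$. Let $Z$ be obtained by removing $D\times S^1$, where $D$ is an open disk in the interior of $Q$, and gluing in a solid torus whose meridian is the $y$-circle. Then $Z$ is a solid torus with boundary $\partial Q\times S^1$.

\begin{prop}\label{prop:surgery}
There exists a contact form on $Z$, equal to \eqref{eq:box} near $\partial Z$, with the following property. Suppose that $Z$ is part of a closed contact manifold $(M,\xi)$ with $c_1(\xi)|_{\pi_2(M)}=0$. Then the form can be changed in the interior of $Z$, without changing the homotopy class of $\xi$ relative to $M\setminus Z$, so that $Z$ becomes positive.
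\end{prop}

\begin{proof}
Let $F:Q\to(0,+\infty)$ be obtained from the function $x$ by the birth of a nondegenerate saddle and a nondegenerate local minimum, so that $F=x$ near $\partial Q$. The level of the saddle contains a loop $\Lambda$ surrounding the minimum. Inside $\Lambda$ the regular levels are circles, and outside $\Lambda$ every level curve reaches $\partial Q$. We take for $D$ the disk bounded by a level circle close to the minimum.

Near $\partial D$ use coordinates $(F,\psi)$, where $\psi\in S^1$ increases clockwise. Choose a $1$-form $\beta$ on $Q\setminus D$ with $d\beta>0$, such that $\beta=L\,dz/x$ near $\partial Q$, and $\beta=I(F)\,d\psi$ near $\partial D$, where $I>0$ and $I'<0$. This is possible because both boundary integrals are positive. Put
$$
\lambda=F\,(dy+\beta).
$$
Then $\lambda\wedge d\lambda=F^2\,dy\wedge d\beta>0$, and $\lambda$ agrees with \eqref{eq:box} near $\partial Z$. The Reeb vector field projects to the vector field $X$ on $Q\setminus D$ determined by
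\begin{equation}\label{eq:X}
\iota_Xd\beta=dF/F^2.
\end{equation}
Near $\partial D\times S^1$, $\lambda$ is a Lutz form in the coordinates $(s,r,\varphi)=(\psi,F,y)$, with $(f,g)=(FI,F)$. By Lemma \ref{lem:bend} we can complete it with a standard solid torus, so that all Reeb directions have positive $s$-component. This defines the contact form on $Z$.

We now describe its orbits. On the annulus between $\partial D$ and $\Lambda$, let $T(F)$ be the period of $X$. Extend $\psi$ to this annulus so that $X=\partial_\psi/T(F)$. By \eqref{eq:X}, we have $d\beta=T(F)F^{-2}\,d\psi\wedge dF$. Extend $I$ by the equation $I'=-T/F^2$. Then $\beta=I(F)\,d\psi+du$ for a function $u$ vanishing near $\partial D$. With $\varphi=y+u$, we see that $\lambda$ is a Lutz form on the whole open solid torus $Z_0\subset Z$ bounded by $\Lambda\times S^1$. Its Reeb direction over the annulus is $(1,\omega(F))$, where
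$$
\omega(F)=-(FI)'=\frac{T(F)}{F}-I(F).
$$
The function $I$ is bounded, since the annulus has finite area, and $T\to+\infty$ at $\Lambda$. Hence
\begin{equation}\label{eq:omega}
\omega(F)\to+\infty\quad\mbox{as the level circle approaches }\Lambda.
\end{equation}

The only other orbits contained in $Z$ lie over $\Lambda$. They are the closed orbit $\gamma_0$ over the saddle and orbits asymptotic to it. The orbit $\gamma_0$ is a meridian of $Z$. It is hyperbolic, and in a $y$-invariant frame of $\xi$ its linearized flow has fixed rays. Along the $y$-circles, an invariant frame is homotopic to $\partial_r$, which winds once relative to a capping trivialization. So $\theta(\gamma_0)=1$, and $\gamma_0$ is twisting.

Now let $Z\subset M$ be as in the statement. Take an admissible angular form over $Z$, given by Lemma \ref{lem:admissible}. On $Z_0$ it satisfies $\rho(m)=1$ and $\rho(\ell)=b$ for some $b\in\R$. By \eqref{eq:omega}, there exists a level $F_1$ in the annulus such that $b+\omega(F)>3$ for all $F\geq F_1$. Remove the solid torus bounded by this level. Fill it again by Lemma \ref{lem:bend}, using only Reeb directions $(1,\omega)$ with $b+\omega>3$.

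The old and the new Reeb vector fields both have positive $s$-component on this solid torus, so they are homotopic relative to its boundary. The angular form extends over the new solid torus, since $\rho(m)=1$. It remains admissible, because loops can be pushed out of the new solid torus, and the homotopy of plane fields is constant outside it.

After this change, all orbits in $Z_0$ have positive mean rotation, and the contractible closed ones have $\theta>3$. The orbit $\gamma_0$ has positive mean rotation. Hence $\Delta(u,T)>1$ for some $T$ and all rays $u$ over a neighborhood of $\gamma_0$, so the orbits asymptotic to $\gamma_0$ have positive mean rotation as well. Thus $Z$ is positive.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

Let $(M,\xi)$ be as in Theorem \ref{main1} or Theorem \ref{main2}. By Theorem \ref{thm:El}, it is enough to find a nondegenerate contact form satisfying (i) and (ii) whose kernel is overtwisted and homotopic to $\xi$.

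\subsection{Rational homology spheres}
Assume that $b_1(M)=0$. By Giroux's theorem \cite{Giroux}, $\xi$ is supported by an open book, and after positive stabilizations its binding $B$ is connected. Let $S$ be the page and $z:M\setminus B\to S^1$ the fibration.

The map $\pi_1(S)\to\pi_1(M)$ is onto. By dragging a section of the mapping torus along loops in a page, we can therefore represent any conjugacy class of $\pi_1(M)$ by a section. Choose a section $K$ which is null-homologous in $M$, and which has infinite order if $\pi_1(M)$ is infinite. This is possible: an infinite three-manifold group contains an element of infinite order, by the prime decomposition and the sphere theorem, and a power of this element is null-homologous.

Consider the form \eqref{eq:TW} on the mapping torus, with a standard solid torus $U$ of irrational rotation around $K$. Near the boundary we may write it as $G(r)\,ds+L\,d\varphi$, where $\varphi=z$, $G>0$ and $G'<0$. Bend it to the direction $(1,1)$, and complete it with a standard solid torus $V$ around $B$. The resulting contact form $\lambda_*$ is adapted to the open book, so its kernel $\xi_*$ is isotopic to $\xi$. On the invariant set
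$$
E=M\setminus{\rm int}(U\cup V)
$$
we have $dz(R)\geq c$ for some $c>0$.

Let $\Theta_*$ be an angular form for $\xi_*$ over $M$. It satisfies $\rho(m)=1$ on $\partial U$ and on $\partial V$. Since $b_1(M)=0$, the meridians $m_U$ and $m_V$ are independent in $H_1(E;\R)$. So there exists a closed $1$-form $\eta$ on $E$ with $\eta(m_U)=1$ and $\eta(m_V)=0$. We also have $dz(m_V)=1$, $dz(m_U)=0$ and $dz(\ell_U)=1$. Define an angular form over $E$ by
$$
\Theta_n=\Theta_*+(2n-2)\,dz-4\eta,
$$
and let $\rho_U$ and $\rho_V$ be the linear maps which it induces on $\partial U$ and $\partial V$. Then
\begin{equation}\label{eq:meridians}
\rho_V(m)=2n-1,\qquad\rho_U(m)=-3.
\end{equation}
Moreover,
$$
\Theta_n(\widehat R)\geq(2n-2)c-C'\quad\mbox{over }E,
$$
where $C'$ does not depend on $n$. The periods of closed orbits in $E$ are bounded away from zero. Using also Lemma \ref{lem:lutz}-(i), we can therefore fix $n\geq3$ so large that:
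\begin{itemize}
\item $\Theta_n(\widehat R)>0$ over $E$, and the period times the mean rotation is at least $3$ for every closed orbit in $E$;
\item $\rho_U(v_U)\geq3|v_U|$ and $\rho_V(v_V)\geq3|v_V|$, where $v_U$ and $v_V$ are the Reeb directions of $U$ and $V$;
\item $\rho_U(\ell)\geq3$.
\end{itemize}

For large $\kappa$, the vector $t=(-1,\kappa)$ satisfies
$$
\rho_V(t)=(2n-1)\kappa-\rho_V(\ell)\geq3|t|.
$$
Fix such a $\kappa$, and insert in $V$ a $(-1,\kappa,n)$-cable associated with $\rho_V$.

In $U$ we insert a $(1,q/2,2)$-cable, and we denote the resulting contact form on $M$ by $\lambda_q$. If $q\leq0$, then $t=(1,q/2)$ satisfies
\begin{equation}\label{eq:q}
\rho_U(t)=\rho_U(\ell)+\tfrac32|q|\geq3|t|,
\end{equation}
and we use the cable associated with $\rho_U$. If $q>0$, we use any linear map satisfying \eqref{eq:rho}.

The contact structures $\xi_q=\ker\lambda_q$ are overtwisted. Since $K$ and $B$ are null-homologous, \eqref{eq:d2} shows that the primary obstruction between $\xi_q$ and $\xi$ vanishes. By \eqref{eq:meridians} and Proposition \ref{prop:cable}-(i), $\Theta_n$ extends to an angular form for $\xi_q$ over $M$, which is automatically admissible. Our choice of $n$ and case (b) of Proposition \ref{prop:cable} show that $E\cup V$ is positive for $\lambda_q$.

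\smallskip
\noindent{\bf Case 1.} $\pi_1(M)$ is infinite. By Proposition \ref{prop:hopf}, we can choose $q$ so that $\xi_q$ is homotopic to $\xi$. Since $K$ has infinite order, $U$ is positive by case (a) of Proposition \ref{prop:cable}.

\smallskip
\noindent{\bf Case 2.} $\pi_1(M)$ is finite. For every $q\leq0$, $U$ is positive by \eqref{eq:q} and case (b) of Proposition \ref{prop:cable}. By Proposition \ref{prop:hopf}, the structures $\xi_q$ with $q\leq0$ represent all homotopy classes in the ${\rm spin}^c$ structure of $\xi$ whose invariant $d_3$ is at least $d_3(\xi_0)$. There are only finitely many ${\rm spin}^c$ structures. We perform the construction once for each of them, and let $c(M)$ be the largest of the resulting thresholds.

\smallskip
In both cases, apply Lemma \ref{lem:generic} to $\lambda_q$ with $\mathcal T=\partial U$. Every closed orbit of the perturbed form lies in $U$ or in $E\cup V$. By Proposition \ref{prop:stable} and \eqref{eq:cz}, a sufficiently small nondegenerate perturbation satisfies (i) and (ii). This proves Theorem \ref{main2}, and it proves Theorem \ref{main1} when $b_1(M)=0$.

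\subsection{Manifolds with positive first Betti number}
Assume that $b_1(M)>0$, and take $M'$, $\Sigma$ and $a_1,\ldots,a_k$ as in Lemma \ref{lem:presentation}. The fiber $\Sigma_*=\{z=\frac12\}$ is also a closed surface in $M$. Let $K_1,\ldots,K_p$ be disjoint sections generating $H_1(M;\Z)$, and choose two further sections $K_0$ and $K$, disjoint from the others and from the $a_i$. Every section has intersection number $1$ with $\Sigma_*$, so it has infinite order in $\pi_1(M)$.

Removing a neighborhood of $K_0$ from $M'$ leaves a mapping torus whose fiber $S$ is $\Sigma$ minus a disk. The circles $a_i$ are independent in $H_1(S;\R)$. By adding a closed form to $\beta$ in Section \ref{sec:TW}, we may therefore assume that $\int_{a_i}\beta=1$. After adding an exact form, we have $\beta=x\,dy$ in suitable coordinates near $a_i=\{x=1\}$. Then \eqref{eq:TW} has the form \eqref{eq:box} near each $a_i$, for a small $\delta$. Replace these neighborhoods with copies $Z_1,\ldots,Z_k$ of the solid torus of Proposition \ref{prop:surgery}.

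Near the boundary of the mapping torus, put $s=-z$. We may write the form there as $-L\,ds+G(r)\,d\varphi$, with $G'<0$. Fill the neighborhood of $K_0$ with a cap of parameter $\sigma=1$. We obtain a contact form on $M$, with kernel $\xi_*$.

Choose a torus in the cap whose Reeb direction is irrational and lies strictly between $m$ and $(-1,0)$. Let $W_0$ be the solid torus which it bounds. By Lemma \ref{lem:cap}-(i), we have $dz(R)>0$ on the part of the cap outside ${\rm int}\,W_0$. Let $W_1,\ldots,W_p$ and $U$ be the standard solid tori, of irrational rotation, around $K_1,\ldots,K_p$ and $K$.

We now adjust the homotopy class. By \eqref{eq:d2} and Proposition \ref{prop:cable}-(i), an $(\varepsilon,\kappa,n)$-cable in $W_j$ contributes $w_j\,{\rm PD}[K_j]$ to the primary obstruction, where
$$
w_j=-n\quad\mbox{if }\varepsilon=1,\qquad w_j=n-1\quad\mbox{if }\varepsilon=-1.
$$
Thus every nonzero integer $w_j$ occurs, and we obtain $w_j=0$ by leaving $W_j$ unchanged. Insert also a $(1,q/2,2)$-cable in $U$. The primary obstruction between the resulting structure and $\xi_*$ is Poincar\'e dual to
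$$
-2[K]+\sum_{j=1}^pw_j[K_j].
$$
Since the classes $[K_j]$ generate $H_1(M;\Z)$, we can choose the $w_j$ so that the primary obstruction with $\xi$ vanishes. By Proposition \ref{prop:hopf}, we can then choose $q$ so that the new contact structure, which is overtwisted, is homotopic to $\xi$. In particular, its Chern class vanishes on $\pi_2(M)$.

Finally, change the form inside each $Z_i$ as in Proposition \ref{prop:surgery}, and call the result $\lambda$. Each of these changes preserves the homotopy class relative to the complement of $Z_i$, so it does not affect capping trivializations elsewhere. The following solid tori are positive for $\lambda$:
\begin{itemize}
\item $Z_1,\ldots,Z_k$, by Proposition \ref{prop:surgery};
\item $U$ and those $W_j$ with $w_j\neq0$, by case (a) of Proposition \ref{prop:cable};
\item $W_0$, by Lemmas \ref{lem:cap} and \ref{lem:admissible}, since its core has infinite order.
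\end{itemize}
The solid tori in the last two items are invariant, and their boundaries contain no closed orbit. Let $E$ be the complement of their interiors, and consider perturbations $\chi\lambda$ given by Lemma \ref{lem:generic} with $\mathcal T=\partial E$. Their Reeb flows preserve $E$.

We claim that, for $\chi$ close to $1$, every contractible closed orbit of $\chi\lambda$ in $E$ is contained in one of the $Z_i$. Let $\chi_j\to1$, and let $\gamma_j\subset E$ be contractible orbits of $\chi_j\lambda$. The Reeb vector field of $\lambda$ is positively transverse to $\Sigma_*\cap E$, and so is that of $\chi_j\lambda$ for large $j$. Since $\gamma_j$ has intersection number zero with $\Sigma_*$, it is disjoint from $\Sigma_*$. By transversality, the $\lambda$-orbit of any limit point of the $\gamma_j$ is also disjoint from $\Sigma_*$.

On the other hand, $dz(R)$ is positive on the compact set $E\setminus\bigcup_i{\rm int}\,Z_i$, and $R=\partial_z/L$ near each $\partial Z_i$. So an orbit can enter $Z_i$ only through the face $z=-\delta$, and can leave it only through the face $z=\delta$. It follows that the $\lambda$-orbit of every point of $E\setminus\bigcup_i{\rm int}\,Z_i$ reaches $\Sigma_*$ in forward or in backward time. Hence all limit points of the $\gamma_j$ lie in $\bigcup_i{\rm int}\,Z_i$. As $\gamma_j$ is connected, it lies in a single $Z_i$ for large $j$. This proves the claim.

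Thus every contractible closed orbit of a sufficiently small nondegenerate perturbation lies in one of finitely many positive solid tori. By Proposition \ref{prop:stable} and \eqref{eq:cz}, the perturbed form satisfies (i) and (ii). This completes the proof of Theorem \ref{main1}. \qed

\begin{thebibliography}{99}

\bibitem{BEV} K. L. Baker, J. B. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. 90 (2012), 1--80.

\bibitem{OS} A. K. de Oliveira and P. A. S. Salom\~ao, \emph{Cylindrical contact homology for weakly convex contact forms in dimension three}, arXiv:2603.29352.

\bibitem{PHKS} N. V. de Paulo, U. Hryniewicz, S. Kim and P. A. S. Salom\~ao, \emph{Genus zero transverse foliations for weakly convex Reeb flows on the tight $3$-sphere}, arXiv:2206.12856.

\bibitem{DGS} F. Ding, H. Geiges and A. I. Stipsicz, \emph{Lutz twist and contact surgery}, Asian J. Math. 9 (2005), 57--64.

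\bibitem{Eliashberg} Y. Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{EH} J. B. Etnyre and K. Honda, \emph{On the nonexistence of tight contact structures}, Ann. of Math. 153 (2001), 749--766.

\bibitem{Geiges} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{GHS1} H. Geiges, J. Hedicke and M. Sa\u{g}lam, \emph{Bott-integrable Reeb flows on $3$-manifolds}, J. Lond. Math. Soc. (2) 109 (2024), e12859.

\bibitem{GHS2} H. Geiges, J. Hedicke and M. Sa\u{g}lam, \emph{Bott-integrability of overtwisted contact structures}, arXiv:2501.05784.

\bibitem{Giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{Gompf} R. E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

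\bibitem{Hedden} M. Hedden, \emph{Some remarks on cabling, contact structures, and complex curves}, arXiv:0804.4327.

\bibitem{Hofer} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993), 515--563.

\bibitem{HWZ98} H. Hofer, K. Wysocki and E. Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998), 197--289.

\bibitem{HWZ99} H. Hofer, K. Wysocki and E. Zehnder, \emph{A characterization of the tight $3$-sphere II}, Comm. Pure Appl. Math. 52 (1999), 1139--1177.

\bibitem{HN} M. Hutchings and J. Nelson, \emph{Cylindrical contact homology for dynamically convex contact forms in three dimensions}, J. Symplectic Geom. 14 (2016), 983--1012.

\bibitem{Lazarev} O. Lazarev, \emph{Contact manifolds with flexible fillings}, Geom. Funct. Anal. 30 (2020), 188--254.

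\bibitem{LS} L. Liu and P. A. S. Salom\~ao, \emph{Finite energy foliations and global dynamics in the restricted three-body problem}, preprint, 2025.

\bibitem{Lutz} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier 27 (1977), no. 3, 1--15.

\bibitem{TW} W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{Wendl} C. Wendl, \emph{Finite energy foliations on overtwisted contact manifolds}, Geom. Topol. 12 (2008), 531--616.

\bibitem{Yau} M.-L. Yau, \emph{Vanishing of the contact homology of overtwisted contact $3$-manifolds}, arXiv:math/0411014.

\end{thebibliography}

\end{document}
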